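\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent{\it #1}\par}

\begin{document}

\title{Ionization of a 1-Dimensional Model Atom\\ by General Dipole Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A particle on the line is bound by a $\delta$-function well and driven by a dipole field $E(t)x$. Costin, Lebowitz and Stucchio proved complete ionization when $E$ is a nonzero trigonometric polynomial of mean zero, and left the general periodic case open. We prove that every nonzero, locally integrable, periodic field ionizes every initial state.

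Periodicity is not needed. If $E$ is a constant plus the second derivative of a bounded Lipschitz function, ionization can fail only if some sequence of time translates of $E$ tends to zero. In particular every nonzero finite sum of sinusoids ionizes, whatever its frequencies. For periodic fields of mean zero and localized data, the probability of remaining near the well is $O(t^{-3})$, and this rate is optimal.
\end{abstract}

\section{Introduction}

An oscillating electric field is expected to free a bound electron eventually, whatever its strength. Outside perturbation theory (see e.g.\ \cite{Yajima}) this is hard to prove, because one has to exclude states that follow the field without radiating. Most results for forcing of arbitrary size replace the dipole interaction by a localized one, such as a point interaction of varying strength \cite{CCLR,CDFM,BCT} or a compactly supported forcing of the Coulomb atom \cite{CLT}. Periodic fields of nonzero mean acting on more regular potentials are treated in \cite{Moller}.

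The basic model with a true dipole interaction is
\begin{equation}\label{eq:model}
i\partial_t\psi=\bigl(-\partial_x^2-2\delta(x)+E(t)x\bigr)\psi,\qquad \psi(\cdot,0)=\psi_0\in L^2(\R),
\end{equation}
with $E$ real. Complete ionization means that for all $\psi_0$ and all $\ell>0$,
\begin{equation}\label{eq:ion}
\PP_\ell(t):=\int_{-\ell}^{\ell}|\psi(x,t)|^2dx\longrightarrow0\qquad(t\to\infty).
\end{equation}
Costin, Lebowitz and Stucchio \cite{CLS} proved \eqref{eq:ion} for nonzero periodic trigonometric polynomials of mean zero, with $\PP_\ell(t)=O(t^{-1})$ for $\psi_0\in L^1\cap L^2$. For other periodic fields they showed that either \eqref{eq:ion} holds or there is a Floquet bound state. The review \cite{CLST} leaves this alternative undecided, and we know of no later work that decides it. There was reason for doubt: when the depth of the well is modulated instead, certain analytic periodic forcings do have Floquet bound states \cite{CCLR}.

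We show that the dipole model has no exceptional periodic field. Our method applies to every field of the form
\begin{equation}\label{eq:adm}
E=F+\tfrac12c'',\qquad F\in\R,\qquad c:\R\to\R\ \text{bounded and Lipschitz},
\end{equation}
with derivatives taken in the sense of distributions. We call such fields \emph{admissible}. Every periodic $E\in L^1_{\rm loc}$ is admissible, and so is every finite sum of sinusoids.

\subsection{Outline of the strategy}

As in \cite{CLS}, we pass to the frame in which the well moves along $x=c(t)$. The solution is then determined by its value $q(t)$ at the well, which we call the charge. Weak limits of time translates of a solution neither emit nor absorb radiation. For $F\ne0$ such limits vanish by a short argument. For $F=0$ we must show that they vanish unless the well is at rest.

A non-radiating solution has only negative energies on each side of the well. Its two halves therefore continue to free solutions holomorphic for $x\in\C$, $\Im t>0$. The matching conditions say that two combinations $w,v$ of them vanish on the real curve $x=c(t)$. We show that this curve is the boundary of a complex curve $x=\gamma(t)$ of common zeros of $w$ and $v$.

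The function $\gamma$ cannot escape to infinity, by a bound on the speed of zeros of free solutions. It cannot branch, because distinct Hermite polynomials have no common nonzero root. It turns out to be entire and of polynomial growth, so $c$ is constant.

Continuation in $t$ and Liouville's theorem also drive the proof in \cite{CLS}, where $c$ is entire by assumption. Here the analyticity of $c$ has to be proved. That absence of radiation forces analyticity of an interface is known for the Helmholtz equation \cite{CV,SS}. The local description of zeros by Hermite polynomials is taken from the heat equation; see Pol\'a\v{c}ik and \v{S}ver\'ak \cite{PS}, who study common zeros of two real caloric functions, and also \cite{PKS}. The weak limit argument follows ideas of Enss \cite{Enss} and Tao \cite{Tao}.

\subsection{Statement of results}

\begin{theorem}[Ionization]\label{thm:ion}
Let $E$ be admissible, $\psi_0\in L^2(\R)$ and $\ell>0$. If $t_n\to\infty$ and $\liminf_n\PP_\ell(t_n)>0$, then $E(\cdot+t_n)\to0$ in the sense of distributions. In particular, complete ionization holds
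\begin{enumerate}
\item[(i)] for every nonzero periodic $E\in L^1_{\rm loc}(\R)$;
\item[(ii)] for every nonzero admissible $E$ with $c$ almost periodic, for example every nonzero finite sum $\sum_jE_j\cos(\omega_jt+\theta_j)$ with $\omega_j\in\R$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Rate]\label{thm:rate}
Let $E\in L^1_{\rm loc}(\R)$ be nonzero and periodic with mean zero, and let $\psi_0\in L^1\cap L^2$. Then $\PP_\ell(t)=O(t^{-1})$ for every $\ell$. If also $x^2\psi_0\in L^1$, then $\PP_\ell(t)=O(t^{-3})$. For each such $E$ there are $\psi_0\in C_c^\infty(\R)$ and $\ell$ with $\limsup_{t\to\infty}t^3\PP_\ell(t)>0$.
\end{theorem}

Both theorems rest on a rigidity statement. Let $K(x,t)=(4\pi it)^{-1/2}e^{ix^2/4t}$ be the kernel of $e^{it\partial_x^2}$.

\begin{definition}\label{def:nr}
Let $c:\R\to\R$ be bounded and Lipschitz. A function $q$ on $\R$ with $\sup_t\|q\|_{L^2(t,t+1)}<\infty$ is a \emph{non-radiating charge} for $c$ if the following hold.
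\begin{enumerate}
\item[(a)] For some constant $a$ and almost every $t$,
\[
q(t)=a+2i\int_\R\bigl[K(c(t)-c(\tau),t-\tau)1_{\tau<t}-K(0,-\tau)1_{\tau<-1}\bigr]q(\tau)\,d\tau .
\]
\item[(b)] $\int_\R\overline{(e^{i\tau\partial_x^2}\phi)(c(\tau))}\,q(\tau)\,d\tau=0$ whenever
\[
\phi(y)=\int_\R m(k)e^{ik(y-x)+ik^2\bar t}dk,\qquad m(k)\in\{k,\,k|k|\},\quad x\in\R,\quad\Im t<0 .
\]
\end{enumerate}
\end{definition}

In both integrals the factor multiplying $q$ is $O(|\tau|^{-3/2})$; see Section \ref{sec:setup}.

\begin{theorem}[Rigidity]\label{thm:rigid}
If $c$ has a nonzero non-radiating charge, then $c$ is constant.
\end{theorem}

\begin{remark}
For constant $c$ the bound state gives the non-radiating charge $e^{it}$. Definition \ref{def:nr} does not require $q$ to come from an $L^2$ wave function. For periodic fields, Theorem \ref{thm:rigid} therefore also excludes the zero-energy resonances allowed for in \cite{CLS}. This is the source of the rate $t^{-3}$.
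\end{remark}

\subsection{Equivalent formulations}

After a reflection we may assume $F\ge0$. Put $b=c'/2$, let $\alpha'=b^2-Fc$, and set $u(x,t)=e^{i\alpha(t)+ib(t)(x-c(t))}\psi(x-c(t),t)$. Then \eqref{eq:model} becomes
\begin{equation}\label{eq:moving}
i\partial_tu=H_0u-2q(t)\delta(x-c(t)),\qquad H_0=-\partial_x^2+Fx,\qquad q(t)=u(c(t),t).
\end{equation}
For rough $E$ we take \eqref{eq:moving}, with $|\psi(x,t)|=|u(x+c(t),t)|$, as the meaning of \eqref{eq:model}. We write $u_0=u(0)$.

The group $U(t)=e^{-itH_0}$ is given by the Avron--Herbst formula \cite{AH}
\begin{equation}\label{eq:AH}
(U(t)\phi)(x)=e^{-iFtx-iF^2t^3/3}(e^{it\partial_x^2}\phi)(x+Ft^2).
\end{equation}
Its kernel $K_F(x,y,t)$ has modulus $(4\pi|t|)^{-1/2}$. Hence $1_{[-\ell,\ell]}U(t)\to0$ strongly, and the Strichartz estimate $\|U(t)\phi\|_{L^4_tL^\infty_x}\le C\|\phi\|_2$ holds, with $U(t)\phi$ continuous in $x$ for almost every $t$. Thus $(S\phi)(t)=(U(t)\phi)(c(t))$ lies in $L^4(\R)$. Its restriction to an interval $I$ defines $S_I:L^2(\R)\to L^2(I)$, of norm at most $C|I|^{1/4}$.

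We understand \eqref{eq:moving} in Duhamel form: for $t>t'$,
\begin{subequations}\label{eq:duh}
\begin{align}
U(-t)u(t)&=U(-t')u(t')+2iS_{[t',t]}^*q,\label{eq:duha}\\
q(t)&=(SU(-t')u(t'))(t)+2i\int_{t'}^tK_F(c(t),c(\tau),t-\tau)q(\tau)\,d\tau.\label{eq:duhb}
\end{align}
\end{subequations}
For $t'=0$, the weakly singular Volterra equation \eqref{eq:duhb} has a unique solution in $L^2_{\rm loc}$. Then \eqref{eq:duha} defines $u$, and \eqref{eq:duh} follows for all $t'\ge0$. For almost every $t$, $u(\cdot,t)$ is continuous and $u(c(t),t)=q(t)$.

Let $\mathcal K$ be the integral operator in \eqref{eq:duhb}, acting on $L^2(I)$. Then $S_IS_I^*=\mathcal K+\mathcal K^*$. With inner products linear in the second entry, this gives
\begin{equation}\label{eq:flux}
\|S_I^*q\|^2=2\Re\ip{q}{\mathcal Kq}=\Im\ip{q}{2i\mathcal Kq}.
\end{equation}
Consequently $\|u(t)\|^2-\|u(t')\|^2=2\Re\ip{q-2i\mathcal Kq}{2iq}+8\Re\ip{q}{\mathcal Kq}=0$. By \eqref{eq:duhb} it follows that $\sup_t\|q\|_{L^2(t,t+1)}\le C\|u_0\|$.

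\subsection{Organization of the paper}

Section \ref{sec:ion} deduces Theorem \ref{thm:ion} from Theorem \ref{thm:rigid}. Theorem \ref{thm:rigid} is proved in Section \ref{sec:rigid} and Theorem \ref{thm:rate} in Section \ref{sec:rate}. Section \ref{sec:end} lists open questions. Two statements used in Section \ref{sec:rigid} are proved in the appendices.

\section{Ionization}\label{sec:ion}

Let $t_n\to\infty$, $c_n=c(\cdot+t_n)$ and $q_n=q(\cdot+t_n)$. For $\phi\in L^2$, \eqref{eq:duha} gives
\begin{equation}\label{eq:shift}
\ip{\phi}{U(-t)u(t_n+t)}=\ip{\phi}{U(t_n)u_0}+2i\int_{-t_n}^t\overline{(U(\tau)\phi)(c_n(\tau))}\,q_n(\tau)\,d\tau .
\end{equation}
Let $\mathcal D$ consist of those $\phi\in L^2$ with $\hat\phi\in L^1$ for which $(U(\tau)\phi)(x)=O(|\tau|^{-3/2})$ locally uniformly in $x$. It is dense, since it contains all $\phi$ with $\hat\phi\in C_c^\infty(\R\setminus\{0\})$. If $F>0$ it contains all Schwartz functions, by \eqref{eq:AH}. Using \eqref{eq:shift} with $0$ in place of $t_n$ and $\phi\in\mathcal D$, we see that $U(-t)u(t)$ has a weak limit $u_+$ as $t\to\infty$.

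\subsection{Limits of time translates}

\begin{proposition}\label{prop:weak}
Suppose $c_n\to c_*$ locally uniformly. If $F>0$ or $c_*$ is not constant, then $u(t_n)\to0$ weakly.
\end{proposition}

\begin{proof}
\step{Step 1: The limit does not radiate}
It suffices to treat subsequences along which $q_n\to q_*$ weakly in $L^2_{\rm loc}$. Letting first $t\to\infty$ and then $n\to\infty$ in \eqref{eq:shift}, and using $U(t_n)(u_+-u_0)\rightharpoonup0$, we get
\begin{equation}\label{eq:norad}
\int_\R\overline{(U(\tau)\phi)(c_*(\tau))}\,q_*(\tau)\,d\tau=0\qquad(\phi\in\mathcal D).
\end{equation}
Keeping $t$ fixed instead, we find $u(t_n+t)\rightharpoonup u_*(t)$, where
\begin{equation}\label{eq:ustar}
\ip{\phi}{U(-t)u_*(t)}=2i\int_{-\infty}^t\overline{(U(\tau)\phi)(c_*(\tau))}\,q_*(\tau)\,d\tau\qquad(\phi\in\mathcal D).
\end{equation}
So we need only show that $q_*=0$. Note that on bounded intervals the operators $\mathcal K$ for $c_n$ converge in norm to the one for $c_*$: the kernels converge uniformly away from the diagonal and are $O(|t-\tau|^{-1/2})$.

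\step{Step 2: $F=0$}
By \eqref{eq:duhb}, $q_n$ satisfies the equation in Definition \ref{def:nr}(a) for $c_n$, with the integral restricted to $\tau>-t_n$, some constant $a_n$, and the extra term $(Su_0)(t_n+t)$. The extra term tends to $0$ in $L^2_{\rm loc}$. The bracket is $O(|\tau|^{-3/2})$ uniformly in $n$, so the integrals converge weakly in $L^2_{\rm loc}$. Hence $a_n$ converges, and $q_*$ satisfies (a) for $c_*$. Condition (b) is part of \eqref{eq:norad}. Theorem \ref{thm:rigid} gives $q_*=0$.

\step{Step 3: $F>0$}
For fixed $g$, the vector $S_I^*g\in L^2$ depends continuously on the curve, as one sees by expressing inner products through $K_F$. Hence $(u_*,q_*)$ satisfies \eqref{eq:duh} for $c_*$ and all real $t'<t$.

Fix $x_0<\inf c_*$ and $\phi\in C_c^\infty(-\infty,x_0)$. In $x>x_0$ the function $f=1_{\tau<0}U(\tau)\phi$ solves $i\partial_\tau f=H_0f$. By \eqref{eq:AH} it decays faster than any power of $\tau$, uniformly in $x>x_0$. Its Fourier transform in $\tau$ is a bounded solution of Airy's equation there, so
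\[
f(x,\tau)=\int\beta(\lambda)A(x-\lambda/F)e^{-i\lambda\tau}d\lambda,\qquad A(x)=\mathrm{Ai}(F^{1/3}x),
\]
with $\beta$ smooth. Take $\chi\in C_c^\infty$ with $\chi(0)=1$, and let
\[
\phi_\epsilon=\int\chi(\epsilon\lambda)\beta(\lambda)A(\cdot-\lambda/F)\,d\lambda.
\]
This is a Schwartz function, because $\hat A(k)$ is a multiple of $e^{ik^3/3F}$. In $x>x_0$, $U(\tau)\phi_\epsilon$ is the convolution of $f$ in $\tau$ with an approximate identity. Insert $\phi_\epsilon$ in \eqref{eq:norad} and let $\epsilon\to0$. By \eqref{eq:ustar} the result is $\ip{\phi}{u_*(0)}=0$.

The same argument applies at every time, so $u_*=0$ for $x<x_0$. The only characteristics of $i\partial_t-H_0$ are the lines $t=\mathrm{const}$. Holmgren's theorem \cite[Section 8.6]{Hor}, applied across the parabolas $x=\lambda-N(t-t_1)^2$ with $N$ large, gives $u_*=0$ for $x<c_*(t)$. Thus $q_*(t)=u_*(c_*(t),t)=0$ almost everywhere.
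\end{proof}

\subsection{Local decay}

\begin{proposition}\label{prop:local}
If $u(t_n)\to0$ weakly, then $\|u(t_n)\|_{L^2(-\ell,\ell)}\to0$ for every $\ell$.
\end{proposition}

\begin{proof}
Let $\phi_n=1_{[-\ell,\ell]}u(t_n)$ and $p=-i\partial_x$. Write $1=\chi_-+\chi_0+\chi_+$ with smooth functions, $\chi_0$ compactly supported and $\chi_\pm$ supported in $\pm k\ge1$. By compactness $\chi_0(p)\phi_n\to0$ in norm. For $\phi_n^\pm=\chi_\pm(p)\phi_n$, \eqref{eq:shift} gives
\begin{align*}
\ip{\phi_n^+}{u(t_n)}&=\ip{\phi_n^+}{U(t_n)u_0}+2i\int_{-t_n}^0\overline{(U(\tau)\phi_n^+)(c_n(\tau))}\,q_n(\tau)\,d\tau,\\
\ip{\phi_n^-}{u(t_n)}&=\ip{\phi_n^-}{U(t_n)u_+}-2i\int_0^\infty\overline{(U(\tau)\phi_n^-)(c_n(\tau))}\,q_n(\tau)\,d\tau .
\end{align*}
The first terms on the right tend to $0$, since $\chi_\pm(p)U(t)=U(t)\chi_\pm(p-Ft)$ and $\chi_\pm(p-Ft)$ converges strongly.

Up to a factor of constant modulus, the kernel of $U(\tau)\chi_\pm(p)$ is
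\[
\int\chi_\pm(k)e^{ik(x-y+F\tau^2)-ik^2\tau}dk.
\]
It is continuous for $\tau\ne0$. For bounded $x,y$ and large $\mp\tau$, the $k$-derivative of the phase has modulus at least $|k\tau|$, so the kernel is $O(\tau^{-2})$. Since $\phi_n\rightharpoonup0$, the part $|\tau|>\epsilon$ of each integral tends to $0$ by dominated convergence. The part $|\tau|<\epsilon$ is $O(\epsilon^{1/4})$. Hence $\|\phi_n\|^2=\ip{\phi_n}{u(t_n)}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ion}]
Suppose $\liminf\PP_\ell(t_n)>0$. Every subsequence of $(c_n)$ has a locally uniformly convergent subsequence. By the two propositions, $F=0$ and every such limit is constant. Hence $E(\cdot+t_n)=\frac12c_n''\to0$.

If $c$ is almost periodic, every limit of its translates has the same oscillation as $c$. Failure of \eqref{eq:ion} then forces $E=0$. This proves (ii), which contains (i).
\end{proof}

\section{Non-radiating Charges}\label{sec:rigid}

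Let $q\ne0$ be a non-radiating charge for $c$. We write $t=\sigma+is$ and $\HH=\{s>0\}$. A \emph{free solution} is a holomorphic solution of $f_t=if_{xx}$. When $x$ has degree $1$ and $t$ has degree $2$, the homogeneous terms in the Taylor series of a free solution are multiples of
\[
p_n(x,t)=\sum_{0\le k\le n/2}\frac{n!}{k!\,(n-2k)!}\,x^{n-2k}(it)^k .
\]

\subsection{Setting up the problem}\label{sec:setup}

The negative energy kernel is
\begin{equation}\label{eq:G}
G(x,t)=\frac1\pi\int_0^\infty e^{-\kappa x+i\kappa^2t}d\kappa=\frac{g(x/\sqrt{-it})}{\sqrt{-it}},\qquad g(\zeta)=\frac1\pi\int_0^\infty e^{-\kappa\zeta-\kappa^2}d\kappa .
\end{equation}
The second expression defines it for $\Im t\ge0$, $t\ne0$, with the principal root. The entire function $g$ and its derivatives are bounded on each half plane $\Re\zeta\ge-C$ and tend to $0$ as $\Re\zeta\to\infty$. Put
\begin{align*}
G_e(x,t)&=G(x,t)+G(-x,t)=(-i\pi t)^{-1/2}e^{ix^2/4t},\\
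G_o(x,t)&=G(x,t)-G(-x,t)=-\frac1\pi\sum_{n\ge0}\frac{n!}{(2n+1)!}\,\frac{x^{2n+1}}{(-it)^{n+1}} .
\end{align*}
The series extends $G_o$ to all $t\neq0$. For $\Im t<0$, expansion in powers of $x$ shows that
\begin{equation}\label{eq:lower}
K(x,t)=\frac1{2\pi}\int_\R e^{ikx-ik^2t}dk,\qquad G_o(x,t)=\frac1{i\pi}\int_\R\operatorname{sgn}(k)e^{ikx-ik^2t}dk .
\end{equation}
By scaling, each kernel $\Gamma\in\{G,G_e,G_o,K\}$ satisfies
\begin{equation}\label{eq:ker}
|\partial_x^j\partial_t^k\Gamma(x,t)|\le C|t|^{-(1+j+2k)/2}e^{C|x|^2/|t|}.
\end{equation}
The even kernels $G_e,K$ also satisfy $|\partial_x\Gamma|\le C|x||t|^{-3/2}e^{C|x|^2/|t|}$. Together with \eqref{eq:lower}, these bounds give the decay claimed after Definition \ref{def:nr}.

Define
\begin{align*}
V(x,t)&=\int_\R\bigl[G_e(x-c(\tau),t-\tau)-G_e(0,-\tau)1_{|\tau|>1}\bigr]q(\tau)\,d\tau&&(\Im t>0),\\
W(x,t)&=\int_\R\Bigl[G_o(x-c(\tau),t-\tau)+\frac{x-c(\tau)}{i\pi\tau}1_{|\tau|>1}\Bigr]q(\tau)\,d\tau&&(\Im t\ne0),
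\end{align*}
and define $V^-$ for $\Im t<0$ like $V$, with $2iK$ in place of $G_e$. The brackets are $O(|\tau|^{-3/2})$, and all three functions are free solutions, entire in $x$. Since $|c(\sigma)-c(\tau)|\le C\min(1,|\sigma-\tau|)$, the ratio $|x-c(\tau)|^2/|t-\tau|$ is bounded on
\[
\Omega=\{(x,t):0\le s\le1,\ |x-c(\sigma)|\le2\sqrt s\}.
\]
So the exponential in \eqref{eq:ker} is harmless there. In particular, for almost every $\sigma$, the integrals for $V$ and $V^-$ converge at $(c(\sigma),\sigma)$ and equal the limits as $s\to0$.

By \eqref{eq:lower}, condition (b) says that $V^-_x=0$ and $W_{xx}=0$ for $\Im t<0$. Thus $V^-$ is constant, and in the lower half plane $W$ is an affine function of $x$ alone. We subtract this affine function from $W$ in both half planes. For real $t$ we have $G_e+2iK=4iK1_{t>0}$, so (a) reads $2q=2a+V+V^-$ on the curve. After adding a constant to $V$ we therefore have
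\begin{equation}\label{eq:basic}
W=0\quad\text{for }\Im t<0,\qquad V(c(\sigma),\sigma)=2q(\sigma).
\end{equation}
On $\C\times\HH$ define the free solutions
\[
w=W,\qquad v=w_x+V,\qquad R=\tfrac12(V+w),\qquad L=\tfrac12(V-w).
\]
The kernels of $R$ and $L$ are $G(x-c(\tau),t-\tau)$ and $G(c(\tau)-x,t-\tau)$. The equations $w=v=0$ are the matching conditions $R=L$, $R_x-L_x=-2R$.

\begin{lemma}\label{lem:V}
The charge $q$ is bounded. For $(x,t)\in\Omega$ and $\sigma'\in\R$,
\[
|V(x,t)-V(c(\sigma'),\sigma')|\le C\|q\|_\infty|t-\sigma'|^{1/2},
\]
and $|V_x(x,t)|\le C\|q\|_\infty$ if $s>0$. These two bounds hold with any bounded density in place of $q$. In particular $q$ is uniformly H\"older continuous of order $1/2$.
\end{lemma}

\begin{proof}
On a unit interval $I$, split $V(c(\sigma),\sigma)$ according to whether $\operatorname{dist}(\tau,I)<1$. The near part is at most $C(k*|q|)$, where $k(\tau)=|\tau|^{-1/2}1_{|\tau|<2}$. The rest is Lipschitz on $I$, uniformly in $I$. By \eqref{eq:basic} it is bounded in $L^2(I)$, hence bounded. So $|q|\le C+C\,k*|q|$. Iterating once and using $k*k\in L^2$ shows that $q$ is bounded.

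The bound on $V_x$ follows from $\int(\sqrt s+\min(1,|t-\tau|))|t-\tau|^{-3/2}d\tau\le C$. For the difference put $d=|t-\sigma'|$ and $\rho=|\tau-\sigma'|$. The region $\rho\le2d$ contributes $O(\sqrt d)$. Elsewhere the two kernels differ by at most $C(d+\sqrt d\min(1,\rho))\rho^{-3/2}$, whose integral is $O(\sqrt d)$.
\end{proof}

The vanishing of $W$ below the real axis lets us localize the kernel of $w$. Given $m\ge1$, choose $\beta_1,\dots,\beta_m$ with $\sum_j\beta_j(-j)^l=1$ for $0\le l<m$. For fixed $t\in\HH$ put
\[
\Lambda(y,\tau)=G_o(y,t-\tau)-\sum_{j=1}^m\beta_jG_o(y,\sigma-ijs-\tau).
\]
By \eqref{eq:basic}, \eqref{eq:ker} and Taylor's formula in $s$,
\begin{equation}\label{eq:Lam}
w(x,t)=\int_\R\Lambda(x-c(\tau),\tau)q(\tau)\,d\tau,\qquad|\partial_y^l\Lambda|\le\frac{Cs^me^{C|y|^2/|t-\tau|}}{|t-\tau|^{m+(l+1)/2}} .
\end{equation}
Moreover, for even $n<2m$,
\begin{equation}\label{eq:repro}
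\int_\R\partial_y\Lambda(y,\tau)\,p_n(0,\tau)\,d\tau=-2\sum_{k\ge0}\frac{y^{2k}}{(2k)!}(-i\partial_t)^kp_n(0,t)=-2p_n(y,t).
\end{equation}
To see this, close the contour in the upper half plane and read off the residue at $\tau=t$ from the series for $G_o$.

\begin{lemma}\label{lem:w}
In $\Omega\cap\{s>0\}$ the functions $w$, $w_x+2q(\sigma)$ and $v$ are $O(\sqrt s)$. In particular $w\not\equiv0$. On $\C\times\HH$,
\begin{equation}\label{eq:growth}
|w(x,t)|\le C\sqrt s\,e^{C(1+|x|^2)/s}.
\end{equation}
\end{lemma}

\begin{proof}
Take $m=1$. Both bounds on $w$ follow from \eqref{eq:Lam}. In the integral for $w_x$, replace $c(\tau),q(\tau)$ by $c(\sigma),q(\sigma)$. The error is at most $C\int s|t-\tau|^{-3/2}d\tau=O(\sqrt s)$. The new integral is $-2q(\sigma)$, by \eqref{eq:repro} with $n=0$. Lemma \ref{lem:V} and \eqref{eq:basic} then give the bound on $v$.
\end{proof}

\subsection{Local analyticity of the trajectory}

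Fix a real time, and translate the coordinates so that it is $0$ and $c(0)=0$. Let $V_r$ and $W_r$ be the integrals over $|\tau|<4r$ of $G_e(x-c(\tau),t-\tau)q(\tau)$ and $G_o(x-c(\tau),t-\tau)q(\tau)$. Let $B_r=\{|x|\le C_*\sqrt r,\ |t|\le2r\}\subset\C^2$, where $C_*$ is any fixed large constant.

\begin{lemma}\label{lem:exp}
Let $j\ge0$ be an integer, and suppose $\sup_{|\tau|\le r}|q|=O(r^{j/2-1/4})$ as $r\to0$. Then there is $Q_j\in\operatorname{span}(p_0,\dots,p_j)$ such that $V-V_r-Q_j$ and $W-W_r$ extend holomorphically to $B_r$ and are $O(r^{j/2+1/4})$ there.
\end{lemma}

\begin{proof}
The contributions of $|\tau|>1$, together with the terms subtracted in the definitions, are free solutions in $|t|<1$. They differ from their Taylor polynomials of degree $j$ by $O(r^{(j+1)/2})$ on $B_r$.

For $|\tau|\le1$, either kernel is a free solution of size $O(|\tau|^{-1/2})$ on $|x|\le C_*|\tau|^{1/2}$, $|t|\le\frac34|\tau|$. Its Taylor terms are therefore $e_l(\tau)p_l$ with $|e_l(\tau)|\le C|\tau|^{-(l+1)/2}$. If $|\tau|\ge4r$, the remainder after degree $j$ is $O(r^{(j+1)/2}|\tau|^{-(j+2)/2})$ on $B_r$. Integrated against $q$ over $4r<|\tau|<1$, this gives $O(r^{j/2+1/4})$. For $l\le j$ the function $e_lq$ is integrable at $0$, and $p_l\int_{|\tau|<4r}e_lq=O(r^{j/2+1/4})$ on $B_r$.

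This proves the statement for $V$, and the same statement for $W$ with some polynomial $\tilde Q_j$. On $|x|\le\sqrt r$, $t=-ir$, we have $W=0$ and $W_r=O(r^{j/2+1/4})$. Hence $\tilde Q_j=0$.
\end{proof}

The hypothesis holds for $j=0$. If it holds for $j$ and $Q_j=0$, then $V=O(r^{j/2+1/4})$ on $\Omega\cap B_r$, and by \eqref{eq:basic} it holds for $j+1$. We call the time \emph{flat} if $Q_j=0$ for all $j$. A time at which $q\neq0$ is not flat.

\begin{proposition}\label{prop:analytic}
Near a time that is not flat, $c$ is the restriction of a holomorphic function $\gamma$, and $w(\gamma(t),t)=v(\gamma(t),t)=0$ for $\Im t>0$.
\end{proposition}

\begin{proof}
\step{Step 1: Expansion of $q$}
Let $n$ be the first index with $Q_n\ne0$. Then $Q_n=ap_n$ with $a\ne0$, because $Q_n=O(r^{n/2-1/4})$ on $|x|\le\sqrt r$, $t=ir$. Apply Lemma \ref{lem:V} to $V_r$ and Cauchy's estimates to the holomorphic remainder. This gives
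\begin{equation}\label{eq:Vx}
V_x=a\,\partial_xp_n+O(r^{n/2-1/4})\qquad\text{in }\Omega\cap\{s>0,\ |t|\le r\}.
\end{equation}
Put $e(\tau)=q(\tau)-\frac a2p_n(0,\tau)$. On $[-r,r]$ the function $p_n(c(\tau),\tau)-p_n(0,\tau)$ vanishes at $0$ and has Lipschitz constant $O(r^{(n-1)/2})$. So the same estimates and \eqref{eq:basic} give, for $|\tau|,|\tau'|\le r$,
\[
|e(\tau)|\le Cr^{n/2+1/4},\qquad|e(\tau)-e(\tau')|\le Cr^{n/2-1/4}|\tau-\tau'|^{1/2}.
\]

\step{Step 2: Expansion of $w_x$}
From now on $(x,t)\in\Omega$, $s>0$, $r=|t|$ is small, and $y=x-c(\sigma)$. Use the last bound at scale $r+|t-\tau|$, or Lemma \ref{lem:V} when that scale is not small. For all real $\tau$ we get
\[
|e(\tau)-e(\sigma)|+|q(\tau)||t-\tau|^{1/2}\le Cr^{n/2-1/4}\bigl(|t-\tau|/s\bigr)^{n/2}|t-\tau|^{1/2}.
\]
Differentiate \eqref{eq:Lam} with $m=n+1$, replace $c(\tau)$ by $c(\sigma)$, and then replace $e(\tau)$ by $e(\sigma)$. By \eqref{eq:repro},
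\begin{equation}\label{eq:wx}
w_x=-a\,1_{\{n\text{ even}\}}\,p_n(y,t)-2e(\sigma)+O(r^{n/2-1/4}\sqrt s).
\end{equation}
If $n$ is even, put $f=w$ and $k=n$. If $n$ is odd, put $f=v$ and $k=n-1$. In the odd case \eqref{eq:wx} and Cauchy's estimate give $w_{xx}=O(r^{n/2-1/4})$ for $|y|\le\sqrt s$, so \eqref{eq:Vx} supplies the leading term of $v_x$. In both cases $k$ is even and, for some $a'\neq0$,
\begin{equation}\label{eq:fx}
f_x=a'p_k(y,t)+O(r^{k/2+1/4})\qquad(|y|\le\sqrt s).
\end{equation}

\step{Step 3: The zero of $f$}
At $y=0$, \eqref{eq:fx} and Cauchy's estimate give $f_t=if_{xx}=O(r^{k/2+1/4}s^{-1/2})$. Integrate upward from the real axis, where $f\to0$ by Lemma \ref{lem:w}, and then integrate \eqref{eq:fx} in $y$. The result is
\[
f=a'p_k(0,t)\,y+O\bigl(r^{k/2-1}|y|^3+r^{k/2+1/4}\sqrt s\bigr).
\]
Here $|p_k(0,t)|$ is a positive multiple of $r^{k/2}$. Fix a small $\epsilon>0$. By Rouch\'e's theorem, for all $t\in\HH$ near $0$, $f(\cdot,t)$ has exactly one zero $\gamma(t)$ in $|y|\le\epsilon\sqrt s$. This zero is simple and interior, so $\gamma$ is holomorphic. Its boundary values are the real numbers $c(\sigma)$, and it extends across the axis by reflection.

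Finally, $w(\gamma(t),t)$ and $v(\gamma(t),t)$ are holomorphic and have zero boundary values by Lemma \ref{lem:w}. Hence they vanish.
\end{proof}

\subsection{Continuation to the upper half plane}

The following bound on the speed of a zero is proved in Appendix \ref{app:speed}.

\begin{lemma}\label{lem:speed}
Let $A\ge1$, and let $f$ be a free solution on $\C\times\{|t|<8\}$ with
\[
|f(x,t)|\le e^{C_0(A^2+|x|^2)},\qquad\max_{|x|\le A,\,|t|\le1}|f|\ge e^{-C_0A^2}.
\]
If $\gamma$ is holomorphic in $|t|<d\le1$ and $f(\gamma(t),t)=0$, then
\[
|\gamma'(0)|\le C_1d^{-2/3}(A+|\gamma(0)|),
\]
where $C_1$ depends only on $C_0$.
\end{lemma}

We also use a theorem of Schur \cite{Schur} on the Hermite polynomials $\He_n(\xi)=(-1)^ne^{\xi^2/2}\partial_\xi^ne^{-\xi^2/2}$: \emph{$\He_n$ is irreducible over $\mathbb Q$ for even $n>2$, and $\He_n/\xi$ is irreducible for odd $n\ge3$.} These monic polynomials are pairwise distinct, and $\He_2=\xi^2-1$. Hence $\He_n$ and $\He_m$ have no common nonzero root when $n\ne m$.

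Put $\mu(t)=(1+|t|^2)/\Im t$. Then $\mu=2\cosh\varrho$, where $\varrho$ is the hyperbolic distance from $t$ to $i$.

\begin{proposition}\label{prop:cont}
Suppose $w$ and $v$ are linearly independent and both vanish on the graph of a holomorphic germ $\gamma$ at a point of $\HH$. Then $\gamma$ continues to all of $\HH$, and $|\gamma|\le C\mu^N$ for some $C,N$.
\end{proposition}

\begin{proof}
\step{Step 1: A differential inequality}
Fix $x_1$ with $w(x_1,\cdot)\not\equiv0$. Consider the maximum of $\log|w(x_1,\cdot)|$ over hyperbolic discs centered at $t$. For radius $\varrho+1$ it is at least $-C$. For radius $\varrho+2$ it is at most $C\mu(t)^2$, by \eqref{eq:growth}. By the three circles theorem it is a convex function of $\log\tanh(\mathrm{radius}/2)$, and the two values of this variable differ by at least $1/(C\mu)$. So the maximum for radius $1/20$ is at least $-C\mu^3$.

Let $r=\Im t/16$. Lemma \ref{lem:speed} now applies to $w(\sqrt r\,x,t+r\tau)$, with $A=(1+4|x_1|)\mu^{3/2}$ and $C_0$ independent of $t$. If $\gamma$ is holomorphic in the disc of radius $dr$ about $t$, with $d\le1$, we obtain
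\begin{equation}\label{eq:ode}
\Im t\,|\gamma'(t)|\le Cd^{-2/3}\bigl(\mu(t)^2+|\gamma(t)|\bigr).
\end{equation}

\step{Step 2: No singularities}
Suppose $\gamma$ has been continued to a disc $\Delta$ with $\bar\Delta\subset\HH$. Since $d^{-2/3}$ is integrable, \eqref{eq:ode} along radii shows that $\gamma$ is bounded and extends continuously to $\bar\Delta$. Take $t_*\in\partial\Delta$ and move the origin to $(\gamma(t_*),t_*)$.

If a nonzero free solution $f$ has lowest Taylor term $ap_n$, we say it has order $n$. Then
\begin{equation}\label{eq:herm}
\theta^{-n}f(\theta\xi,i\theta^2/2)=a\He_n(\xi)+O(\theta),
\end{equation}
and the left side is holomorphic in $(\xi,\theta)$. Let $n$ be the order of $w$. Since $w(\cdot,0)$ has a zero of multiplicity $n$, there are exactly $n$ zeros near $0$ for small $t=i\theta^2/2$. The roots of $\He_n$ are simple, so these zeros are $\theta\xi_j(\theta)$, where $\xi_j$ is holomorphic and $\xi_j(0)$ runs through the roots. Choose a branch of $\theta$ in $\Delta$. By connectedness, $\gamma=\theta\xi_j(\theta)$ near the origin for a single $j$.

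Suppose $\xi_j(0)\ne0$. By \eqref{eq:herm}, if a nonzero linear combination of $w$ and $v$ has order $m$, then $\He_m(\xi_j(0))=0$. Schur's theorem gives $m=n$. But some nontrivial combination has no term of degree $n$, a contradiction.

Hence $\xi_j(0)=0$. The function $-\xi_j(-\theta)$ is a branch through the same simple root, so it equals $\xi_j(\theta)$. Thus $\theta\xi_j(\theta)$ is even in $\theta$, and therefore holomorphic in $t$.

So $\gamma$ continues across every point of $\partial\Delta$. Exhausting $\HH$ by concentric hyperbolic discs, we continue it to $\HH$.

\step{Step 3: Growth}
Now \eqref{eq:ode} holds everywhere with $d=1$. Gronwall's inequality along hyperbolic geodesics from $i$ gives $|\gamma|\le Ce^{N\varrho}$.
\end{proof}

The next statement is proved in Appendix \ref{app:flat}, by unique continuation for a heat equation along a complex ray.

\begin{proposition}\label{prop:flat}
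Let $\gamma$ be as in Proposition \ref{prop:cont}. Suppose it continues across an open interval $J\subset\R$, with $\gamma=c$ on $J$. Then no finite endpoint of $J$ is flat.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:rigid}}

\step{Case 1: $w$ and $v$ are linearly independent}
Start at a time where $q\ne0$. Propositions \ref{prop:analytic} and \ref{prop:cont} give a function $\gamma$ on $\HH$. Let $J$ be the largest open interval about that time across which $\gamma$ continues with $\gamma=c$. A finite endpoint of $J$ is not flat, by Proposition \ref{prop:flat}. Proposition \ref{prop:analytic} and the identity theorem would then enlarge $J$. Hence $J=\R$.

By reflection $\gamma$ is entire, and $|\gamma(t)|\le C((1+|t|^2)/|\Im t|)^N$. The mean value inequality for $\log|\gamma|$ on circles of radius $1$ removes the denominator. So $\gamma$ is a polynomial. It is bounded on $\R$, and therefore $c$ is constant.

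\step{Case 2: $v=\lambda w$ for some $\lambda\in\C$}
Put $\kappa_1=1-\lambda$ and $\kappa_2=1+\lambda$. Then $R_x+\kappa_1R=L_x-\kappa_2L$. Let $\Theta$ be the second $x$-derivative of this function, at a fixed $t\in\HH$.

For $\Re x\ge0$ the kernels of $R_{xx}$ and $R_{xxx}$ are bounded, by the integral in \eqref{eq:G}. They are $O(|t-\tau|^{-3/2})$ for $|t-\tau|\ge1+|x|^2$, by \eqref{eq:ker}. So $R_{xx}$ and $R_{xxx}$ are $O(1+|x|^2)$ for $\Re x\ge0$. They tend to $0$ as $x\to+\infty$, by dominated convergence and the properties of $g$. The same holds for $L$ on the left. Thus $\Theta$ is a polynomial in $x$ that tends to $0$, and $\Theta=0$. Using the free equation, we find
\[
R=a_1e^{-\kappa_1x+i\kappa_1^2t}+b_1x+d_1,\qquad L=a_2e^{\kappa_2x+i\kappa_2^2t}+b_2x+d_2 .
\]
The bounds just obtained force $\kappa_j>0$ whenever $a_j\ne0$. Since $V_x(0,is)=O(s^{-1/2})$ as $s\to\infty$, we have $b_1+b_2=0$. The coefficient of $x$ in $v=\lambda w$ then gives $\lambda(b_1-b_2)=0$.

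By Lemma \ref{lem:w}, $w(c(t),t)=0$ for real $t$. Suppose $c$ is not constant. If $\lambda a_1a_2=0$, then
\[
|a_1e^{-\kappa_1x}-a_2e^{\kappa_2x}|^2=|(b_1-b_2)x+d_1-d_2|^2
\]
on the range of $c$, hence on $\R$ by analyticity. Comparing growth gives $w\equiv0$, which is false.

If $\lambda a_1a_2\neq0$, then $b_1=b_2$. Multiply $w(c(t),t)=0$ by a nonzero number that makes the constant term real, and take imaginary parts. We find that $\sin(\kappa_1^2t+\theta_1)$ and $\sin(\kappa_2^2t+\theta_2)$ have the same real zeros, for some real $\theta_j$. So $\kappa_1=\kappa_2$, contradicting $\lambda\ne0$. \qed

\section{Time Behavior for Periodic Fields}\label{sec:rate}

We prove Theorem \ref{thm:rate}. Now $F=0$, and $c$ is nonconstant with period $T$. We use generating functions, which are equivalent to the Zak transform of \cite{CLS}. In this section $q_j$ and $f_j$ denote $q(\cdot+jT)$ and $(Su_0)(\cdot+jT)$, as elements of $X=L^2(0,T)$. Equation \eqref{eq:duhb} reads
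\[
q_j=f_j+\sum_{m=0}^jA_mq_{j-m},
\]
where $A_m$ is the compact operator with kernel $2iK(c(t)-c(\tau),t-\tau+mT)1_{\tau<t+mT}$.

Let $\Pi$ be the orthogonal projection onto constants, $\varkappa=\sqrt{iT}$, and $\sum b_mz^m=(1-z)^{-1/2}$. Expanding $K$ gives $A_m=\varkappa b_m\Pi+B_m$ with $\|B_m\|=O(m^{-3/2})$. Let $\mathcal A$ be the algebra of power series whose operator coefficients are $O(m^{-3/2})$. With $A(z)=\sum A_mz^m$ and $B(z)=\sum B_mz^m$, put
\[
D(z)=1-\Pi+\sqrt{1-z}\,\Pi,\qquad M=(1-A)D=(1-B)D-\varkappa\Pi .
\]
Both belong to $\mathcal A$.

\begin{proposition}\label{prop:M}
$M(z)$ is invertible for $|z|\le1$, and $M^{-1}\in\mathcal A$.
\end{proposition}

\begin{proof}
Since $M(z)-1$ is compact, invertibility follows from injectivity. This is clear for $z=0$, because $A_0$ is a Volterra operator. Let $z\ne0$ and $M(z)f=0$. Extend $h=D(z)f$ to $\R$ by $h(t+T)=z^{-1}h(t)$. Then, in $L^2_{\rm loc}$,
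\begin{equation}\label{eq:hom}
h(t)=a+2i\lim_{N\to\infty}\int_{-NT}^tK(c(t)-c(\tau),t-\tau)h(\tau)\,d\tau .
\end{equation}
Here $a=0$ if $z\ne1$. If $z=1$, then $a=\varkappa\Pi f$ and $h$ has mean zero. In either case $h=0$ implies $f=0$.

\step{Step 1: $|z|<1$}
Then $h$ decays exponentially at $-\infty$, and \eqref{eq:flux} gives $S^*_{(-\infty,0]}h=0$. So $h$ solves the homogeneous Volterra equation on $t>0$, and $h=0$.

\step{Step 2: $|z|=1$}
Equation \eqref{eq:hom} implies Definition \ref{def:nr}(a). On the $j$-th period, $j\ge1$, the part $\tau<0$ of its integral has norm $O(j^{-1/2})$. This follows by summation by parts if $z\ne1$, and from the zero mean if $z=1$. Hence \eqref{eq:flux} on $I=[0,NT]$ gives $\|S_I^*h\|^2=O(N^{1/2})$.

Let $\phi$ be as in Definition \ref{def:nr}(b), let $\mathcal I$ be the integral there with $h$ in place of $q$, and put $\phi_j=U(-jT)\phi$. By periodicity, for $0<j<N$,
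\[
z^j\ip{\phi_j}{S_I^*h}=\mathcal I+O\bigl(j^{-1/2}+(N-j)^{-1/2}\bigr).
\]
A Gaussian integral gives $\ip{\phi}{U(t)\phi}=O(|t|^{-3/2})$, so $\|\sum_{0<j<N}\bar z^j\phi_j\|^2=O(N)$. Summing over $j$ yields $N\mathcal I=O(N^{3/4})$, and $\mathcal I=0$. Thus $h$ is non-radiating, and $h=0$ by Theorem \ref{thm:rigid}.

\step{Step 3: The coefficients of $M^{-1}$}
Bochner and Phillips \cite{BP} proved that if an absolutely convergent Fourier series with values in a Banach algebra is invertible at every point, then its inverse has an absolutely convergent series. So the Taylor coefficients of $M^{-1}$ are summable. Now use $(M^{-1})'=-M^{-1}M'M^{-1}$, where $M'$ has coefficients $O(m^{-1/2})$. This shows first that the coefficients of $M^{-1}$ are $O(m^{-1})$. Convolution with a summable $O(m^{-1})$ sequence preserves the class $O(m^{-1/2})$. A second use of the identity therefore gives $O(m^{-3/2})$.
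\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
\step{Step 1: Decay of the charge}
We have $\sum q_jz^j=(1-A)^{-1}\sum f_jz^j$, and $(1-A)^{-1}=DM^{-1}\in\mathcal A$. If $u_0\in L^1$, then $\|f_j\|=O(j^{-1/2})$, so $\|q_j\|=O(j^{-1/2})$.

If also $x^2u_0\in L^1$, then $U(t)u_0=K(0,t)\int u_0+O(t^{-3/2})$ locally uniformly in $x$. Thus $f_j=A_je+O(j^{-3/2})$ for a constant function $e$. Since $(1-A)^{-1}A=(1-A)^{-1}-1\in\mathcal A$, we get $\|q_j\|=O(j^{-3/2})$. Let $\beta$ be $1/2$ or $3/2$ accordingly.

\step{Step 2: Decay of $u$}
Let $\ell\ge\|c\|_\infty$. On the box $|x|\le\ell$, $t-1\le t'\le t$, write
\[
u(x,t')=u^{\rm old}(x,t')+2i\int_{t-2}^{t'}K(x-c(\tau),t'-\tau)q(\tau)\,d\tau .
\]
For $\tau<t-2$ the first derivatives of the kernel are $O((t-\tau)^{-3/2})$. With Step 1, this shows that $u^{\rm old}$ has oscillation $O(t^{-\beta})$ on the box. On the curve $u=q$, so the $L^2$ norm of $u^{\rm old}$ there is $O(t^{-\beta})$. Hence $u^{\rm old}=O(t^{-\beta})$ on the box. The last term is $O(t^{-\beta})$ in $L^2(\R)$, by the bound on $S_I^*$. Therefore $\PP_\ell(t)=O(t^{-2\beta})$ for every $\ell$.

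\step{Step 3: Optimality}
Take $u_0(x)=\epsilon^2\varphi''(\epsilon x)$, with $\varphi\in C_c^\infty$ and $\varphi(0)=1$. Then $\sum_jf_j$ converges absolutely. It is a Riemann sum, and as $\epsilon\to0$ it tends in $X$ to the constant
\[
\frac1T\int_0^\infty(e^{i\tau\partial_x^2}\varphi'')(0)\,d\tau=\frac iT .
\]
Since $M(1)$ acts on constants as $-\varkappa$, we can fix $\epsilon$ with $\Pi M(1)^{-1}\sum f_j\ne0$. Then
\[
\sum_jz^j\Pi q_j=\sqrt{1-z}\;\Pi M(z)^{-1}\sum_jz^jf_j
\]
is asymptotic to a nonzero multiple of $\sqrt{1-z}$ as $z\uparrow1$. So $\Pi q_j$ is not $o(j^{-3/2})$.

Let $\chi\in C_c^\infty$ equal $1$ on the range of $c$. By \eqref{eq:moving}, $-2q=i\frac d{dt}\int\chi u\,dx+\int\chi''u\,dx$. Integrate this over a period. If $\PP_\ell(t)=o(t^{-3})$ for all $\ell$, we get $\Pi q_j=o(j^{-3/2})$, a contradiction.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

For periodic fields the ionization problem for \eqref{eq:model} is now settled: \eqref{eq:ion} holds for all initial states if and only if $E\not\equiv0$. The following questions are not answered here.

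\subsection{Non-periodic fields}
Theorem \ref{thm:ion} comes from a compactness argument and gives no rate. It also requires a bounded $c$, so it does not cover almost periodic fields whose small frequencies make the free classical motion unbounded.

\subsection{Other binding potentials}
The proof of Theorem \ref{thm:rigid} uses the fact that the left and right solutions meet on a single curve. For a well of positive width we know of no substitute for the common zero set of $w$ and $v$.

\appendix

\section{Proof of Lemma \ref{lem:speed}}\label{app:speed}

We show that a very fast zero makes $f$ smaller than the hypotheses allow.

\step{Step 1: Rescaling}
After shrinking $d$ slightly, we may assume that $\gamma$ is holomorphic near $|t|\le d$. Let $M$ be the maximum of $(d-|t|)^{2/3}|\gamma'|/(A+|\gamma|)$, attained at $t_0$. We must bound $M$, and may assume $M\ge4$. Put
\[
x_0=\gamma(t_0),\qquad B=A+|x_0|,\qquad\nu=|\gamma'(t_0)|/B\ge M,\qquad r=\nu^{-3/2}.
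\]
Then $r\le(d-|t_0|)/8$. On $|t-t_0|\le r$ we have $|\gamma'|\le2\nu(A+|\gamma|)$. Hence $A+|\gamma|\le eB$ and $|\gamma'|\le6|\gamma'(t_0)|$ there.

Set $x=x_0+r\gamma'(t_0)\xi$ and $t=t_0+r\tau$. The curve passes through the origin with $d\xi/d\tau=1$, and $|d\xi/d\tau|\le6$ for $|\tau|\le1$. So it contains a graph $\tau=h(\xi)$ over $|\xi|<\epsilon$, with $h(0)=0$ and $|h'|\le2$, where $\epsilon=1/28$. In the new variables
\[
f_\tau=i\eta f_{\xi\xi},\qquad|\eta|=\nu^{-1/2}B^{-2},\qquad|f|\le e^{5C_0B^2}\quad(|\xi|,|\tau|\le1).
\]

\step{Step 2: Smallness of $f$}
We use Nagumo's weighted norms. Let $\rho=\epsilon-|\xi|-|\tau-h(\xi)|$ and $N_n=\sup_{\rho>0}\rho^n|f|$. The function $\rho$ is $3$-Lipschitz in $\xi$. Cauchy's estimate on a $\xi$-disc of radius $\rho/(3(n+2))$ gives
\[
|f_{\xi\xi}|\le18e(n+2)^2\rho^{-n-2}N_n .
\]
Integrate the equation along the segment from $h(\xi)$, where $f=0$, to $\tau$. On this segment $\rho$ decreases at unit rate. We obtain $N_{n+1}\le200|\eta|(n+1)N_n$, and so $|f|\le(400|\eta|n/\epsilon)^nN_0$ where $\rho\ge\epsilon/2$. Choose $n=\lfloor\epsilon'/|\eta|\rfloor$, with $\epsilon'=\epsilon/(400e)$. Then
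\begin{equation}\label{eq:small}
\log|f|\le5C_0B^2+1-\epsilon'\nu^{1/2}B^2\qquad(|\xi|,|\tau|\le\epsilon/8).
\end{equation}

\step{Step 3: Comparison}
Let $m(\lambda)$ be the maximum of $\log|f|$ over $|x-x_0|\le\lambda B$, $|t-t_0|\le\lambda$. It is convex in $\log\lambda$. By hypothesis $m(2)\ge-C_0B^2$ and $m(4)\le26C_0B^2$. For $\delta=\epsilon\nu^{-3/2}/8$ it follows that
\[
m(\delta)\ge-C_0B^2\bigl(1+27\log_2(2/\delta)\bigr).
\]
On the other hand, \eqref{eq:small} bounds $m(\delta)$ from above. Dividing by $B^2\ge1$ gives $\nu^{1/2}\le C(1+\log\nu)$, with $C$ depending only on $C_0$. This bounds $\nu$, and hence $M$. \qed

\section{Proof of Proposition \ref{prop:flat}}\label{app:flat}

Suppose that the left endpoint of $J$ is flat. Translate so that it is $0$ and $c(0)=0$. For a right endpoint, the angle $\vartheta$ below is taken near $\pi$ instead of near $0$.

\step{Step 1: Bounds for $\gamma$ on a ray}
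For small $r>0$, reflection makes $\gamma$ holomorphic in $|t-r|<r$, with $|\gamma|\le C|\Im t|^{-N}$. The mean value inequality for $\log|\gamma|$ gives $|\gamma|\le Cr^{-N}$ in $|t-r|\le r/2$. On the real diameter, $|\gamma|=|c|\le Cr$. By the two constants theorem in each half disc, there is a small fixed $\vartheta>0$ such that $|\gamma|\le Cr^{3/4}$ in $|t-r|\le2\vartheta r$. Therefore
\begin{equation}\label{eq:ray}
|\gamma(t)|\le Cr^{3/4},\qquad|\gamma'(t)|\le Cr^{-1/4}\qquad(t=re^{i\vartheta}).
\end{equation}

\step{Step 2: A heat equation}
Let $\omega=(-ie^{i\vartheta})^{1/2}$, so that $|\arg\omega|<\pi/4$. For $t=re^{i\vartheta}$ and real $y$, put
\[
\phi(y,r)=e^{\omega|y|}\begin{cases}R(\gamma(t)+\omega y,t),&y\ge0,\\ L(\gamma(t)+\omega y,t),&y\le0.\end{cases}
\]
On the graph of $\gamma$ we have $R=L$ and $R_x-L_x=-2R$. So $\phi$ is $C^1$ across $y=0$, and it is smooth on each side. The free equation and \eqref{eq:ray} give
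\begin{equation}\label{eq:heat}
|\phi_r+\phi_{yy}|\le Cr^{-1/4}(|\phi|+|\phi_y|).
\end{equation}

On the ray, $|t-\tau|\ge(r+|\tau|)/C$ for real $\tau$. Also $\Re(\omega/\sqrt{-i(t-\tau)})\ge0$. So in the kernels of $R$ and $L$ at the points used above, the argument of $g$ has real part at least $-C$. These kernels are therefore $O(|t-\tau|^{-1/2})$, uniformly in $y$.

When $r+y^2$ is small, apply Lemma \ref{lem:exp} at scale $r+y^2$, with every $Q_j=0$. Otherwise, the part $|\tau|<1$ of the integral is bounded, and the rest is $O(e^{Cy^2})$ by \eqref{eq:ker}. Thus for every $k$,
\begin{equation}\label{eq:flatb}
|\phi(y,r)|\le C_k(r+y^2)^ke^{Cy^2}.
\end{equation}
The bounds persist when $x$ is moved by $\sqrt r$. By Cauchy's estimates, the derivatives of $\phi$ on each side are $O(e^{Cy^2})$, locally uniformly in $r>0$, with $C$ independent of $r$.

\step{Step 3: Unique continuation}
We use the parabolic frequency function of Poon \cite{Poon}. Let $r=e^{-\theta}$ and $\Phi(\xi,\theta)=\phi(\sqrt r\,\xi,r)$. We work in $L^2(e^{-\xi^2/4}d\xi)$, where $\mathcal L=-\partial_\xi^2+\frac12\xi\partial_\xi$ has quadratic form $\|\Phi_\xi\|^2$. For large $\theta$ the bounds of Step 2 justify the following computation.

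By \eqref{eq:heat}, $\Phi_\theta=-\mathcal L\Phi+Z$ with $\|Z\|\le Ce^{-\theta/4}(\|\Phi\|+\|\Phi_\xi\|)$. While $\Phi\ne0$, the quotient $\mathcal N=\|\Phi_\xi\|^2/\|\Phi\|^2$ satisfies
\begin{align*}
\mathcal N'&=\frac{-2\|(\mathcal L-\mathcal N)\Phi\|^2+2\Re\ip{(\mathcal L-\mathcal N)\Phi}{Z}}{\|\Phi\|^2}\\
&\le\frac{\|Z\|^2}{2\|\Phi\|^2}\le Ce^{-\theta/2}(1+\mathcal N).
\end{align*}
So $\mathcal N$ stays bounded, and $(\log\|\Phi\|)'$ is bounded below. If $\Phi\ne0$ at one large $\theta$, then $\|\Phi\|$ decays at most exponentially from then on. But \eqref{eq:flatb} gives $\|\Phi\|=O(e^{-k\theta})$ for all $k$.

Hence $\Phi=0$ for all large $\theta$. By analyticity $R\equiv L\equiv0$, which contradicts $w\not\equiv0$. \qed

\end{document}
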